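\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{Universal Sum Rules and Bounds for\\
Chern-Simons Decays of Kaluza-Klein Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A $D=5$ gauge theory with chiral fermions on opposite branes contains a
Chern-Simons term, through which one KK-mode decays to another and a photon.
Hill obtained this amplitude for a flat interval and infinitely heavy
fermions. We obtain it for any warp factor, any positive brane kinetic terms
and any fermion mass. The bulk couplings, divided by the KK masses, are the
matrix elements of one antisymmetric operator whose spectrum does not depend
on the geometry. This gives an infinite set of nonlinear sum rules, and a
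formula that recovers the geometry from the couplings. It also gives an upper
limit on the radiative width of every KK-mode in every geometry. For heavy
fermions we show that this limit is within $3\%$ of the best possible. The
large enhancement of decays to low-lying modes in flat space is absent for
light fermions. In the non-abelian theory the anomalous production of a single
KK-mode from any number of zero modes vanishes for heavy fermions. As an
application we derive a metric independent sum rule and bound for the
vector--axial-vector--photon couplings of holographic QCD.
\end{abstract}

\maketitle

\section{Introduction}

We study the radiative decays of Kaluza-Klein (KK) gauge bosons that are
induced by a Chern-Simons (CS) term, and ask how far they can depend on the
shape of the extra dimension. If the two chiralities of a fermion sit at
opposite ends of an interval, a bulk CS term must cancel their anomalies.
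Hill \cite{hill1} showed that this term and the brane triangle diagrams
combine into a gauge invariant cubic interaction of KK-modes, and he computed
the decay $B^a\to B^b+\gamma$. His amplitude holds for a flat interval and for
a fermion mass $m$ far above the KK masses. He left open the effects of
curvature, of light fermions and of virtual photons, and asked whether
non-abelian zero modes can produce a single KK-mode.

Several parts of the problem have been studied since. The non-abelian CS and
boundary terms were assembled in Ref.~\cite{hill2}. Generalized CS couplings of
$D=4$ vector bosons are treated in Ref.~\cite{abdk}. The fermion mass
dependence of the similar decay $Z\to Z'\gamma$ is known \cite{michaels}, and
rests on Rosenberg's triangle amplitude \cite{rosenberg,adler}. Gluon fusion
into a KK gluon was computed in a Randall-Sundrum model in
Ref.~\cite{allanach}.

The closest results valid for a general metric come from holographic QCD. Son
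and Yamamoto \cite{son} wrote the photon couplings of two spin-1 resonances as
overlap integrals, and found sum rules that are linear in them. Colangelo,
Sanz-Cillero and Zuo \cite{colangelo} gave quadratic sum rules for the
couplings of one resonance to pions and photons. Bounds on cubic KK couplings
are known for gravity on Einstein manifolds \cite{bonifacio}. We know of no
earlier nonlinear sum rule for the CS couplings between massive modes, and of
no geometry independent limit on their decay widths.

Our main observation is that, in a suitable coordinate $u\in[0,1]$, both the
CS term and the KK mass term are independent of the geometry. The geometry
only selects an orthonormal basis of functions of $u$. In the heavy fermion
limit the photon vertex is the matrix, in this basis, of the fixed kernel
$\frac12{\rm sgn}(u-u')$. Every orthogonal invariant of the matrix is
therefore a pure number.

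To state the consequences, let $N$ be the number of fermions, $\alpha$ the fine
structure constant and $M_a$ the KK masses. Let $v$ be the scale set by the
axial four-fermion interaction due to KK exchange, $-J_5^2/8v^2$. Define
\beq
\label{G0}
\Gamma^0_a=\frac{N^2\alpha M_a^5}{384\pi^4v^4},\qquad
\varphi(x)=(1-x)^3(1+x),\qquad x=\frac{M_b^2}{M_a^2}.
\eeq
For heavy fermions we find, in every geometry,
\beq
\label{main1}
\sum_{a>b\geq1}\frac{\Gamma(B^a\to B^b\gamma)}{\Gamma^0_a\,\varphi(x)}=\frac18 ,
\eeq
and, for each $a$,
\beq
\label{main2}
\Gamma_a\equiv\sum_{b<a}\Gamma(B^a\to B^b\gamma)\leq
\left(\frac1{16}+\frac1{3\pi^2}\right)\Gamma^0_a .
\eeq
The constant in eq.(\ref{main2}) is $0.0963$. No constant below $3/32=0.09375$
is possible. At finite $m$ the amplitude acquires two explicit boundary terms,
and a bound of the same form survives.

Section II sets up the general geometry, Section III gives the amplitude, and
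Section IV the sum rules and bounds. Section V treats the non-abelian theory.
The reduction of the triangle diagram and the proof of the bounds are in the
Appendices.

\section{The $U(1)$ Case: General Geometry}

\subsection{Mode Expansion}

We use the model of Ref.~\cite{hill1}. There are $N$ unit-charge fermions
$\psi_L$ at $y=0$ and $N$ partners $\psi_R$ at $y=R$, joined by a Wilson line
mass term. In the gauge $B_5=0$ this is a Dirac mass $m$. We allow the gauge
field the general two-derivative action
\beq
S_0=\int d^4x\left[-\frac14\int dW(y)\,F_{\mu\nu}F^{\mu\nu}
+\frac12\int_0^R dy\,Z(y)\,\partial_yB_\mu\partial_yB^\mu\right].
\eeq
For the metric $ds^2=e^{2\phi(y)}dx^2-dy^2$ and bulk coupling $\tilde e$, one
has $dW=dy/\tilde e^2$ and $Z=e^{2\phi}/\tilde e^2$. A dilaton changes both
functions. Brane kinetic terms, at the ends or in the interior, are point
masses in $W$.

By a ``geometry'' we mean any $Z>0$ with $1/Z$ integrable, together with any
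finite positive measure $W$ that gives nonzero weight to every subinterval.
No reflection symmetry is assumed. Define
\beq
\frac1{v^2}=\int_0^R\frac{dy}{Z},\qquad
u=v^2\int_0^y\frac{dy'}{Z},\qquad \frac1{e^2}=\int dW .
\eeq
The second term of $S_0$ becomes $\frac12v^2\int_0^1du\,B'_\mu B'^\mu$, where
a prime denotes $\partial_u$. We write $\langle\,,\rangle$ and $\|\cdot\|$ for
the inner product and norm of $L^2([0,1],du)$.

Expand $B_\mu=\sum_nf_n(u)B^n_\mu(x)$, where
\beq
\label{modes}
v^2\langle f_n',\chi'\rangle=M_n^2\int f_n\chi\,dW,\qquad
\int f_nf_k\,dW=\delta_{nk},
\eeq
for all $\chi$ with $\chi'\in L^2$. This is the Sturm-Liouville problem of a
loaded string with free ends \cite{krein}. The spectrum is discrete and simple,
the $f_n$ are complete in $L^2(dW)$, and $f_n$ has $n$ zeros. The photon is
$f_0=e$.

The useful basis is not $f_n$ but
\beq
g_n=\frac{v}{M_n}f_n',\qquad n\geq1 .
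\eeq
These functions are orthonormal in $L^2(du)$, by eq.(\ref{modes}). They are
also complete. If $\chi'$ is orthogonal to all $g_n$, then
$\int f_n\chi\,dW=0$ for all $n\geq1$. Hence $\chi$ is constant and $\chi'=0$.

The fermions couple to $B(0)=V-A$ and $B(1)=V+A$. Mode $n$ therefore has vector
and axial couplings $V_n=\frac12[f_n(1)+f_n(0)]$ and
$A_n=\frac12[f_n(1)-f_n(0)]$. Using $\int f_n\,dW=0$, we have
\beq
\label{xieta}
\xi_n\equiv\frac{2vA_n}{M_n}=\langle g_n,1\rangle,\qquad
\eta_n\equiv\frac{vV_n}{M_n}=\langle g_n,\nu\rangle,\qquad
\nu(u)=e^2W([0,u])-\frac12 .
\eeq
Completeness and $|\nu|\leq\frac12$ then give
\beq
\label{norms}
\sum_n\xi_n^2=1,\qquad \sum_n\eta_n^2\leq\frac14 .
\eeq
The first relation reads $1/v^2=4\sum_nA_n^2/M_n^2$. Thus $v$ is the $D=4$
observable described in the Introduction.

\subsection{The Anomalous Action as a Closed Contour Integral}

In $D=4$ form notation the CS term is \cite{hill1}
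\beq
S_{CS}[B]=2c\int_0^1du\int B'\wedge B\wedge dB,\qquad c=\frac{N}{24\pi^2}.
\eeq
It contains no metric. Its gauge variation cancels that of the fermion
determinant $S_{det}$, defined to have the left-right symmetric consistent
anomalies \cite{bardeen}.

Think of $B(u)$ as a path in field space from $V-A$ to $V+A$. The chord with
the same ends is $B_{ch}=V+(2u-1)A$, and
\beq
S_{CS}[B_{ch}]=\frac{N}{6\pi^2}\int A\wedge V\wedge dV .
\eeq
This is Bardeen's counterterm \cite{bardeen}. Writing counterterms as integrals
along a straight path is a standard device \cite{manes}. Adding and subtracting
this term, we have
\beq
\label{split}
S_{CS}[B]+S_{det}=S_\circ+S_{cov},\qquad
S_\circ=2c\oint du\int B'\wedge B\wedge dB .
\eeq
The contour runs out along the bulk path and back along the chord. The
remainder, $S_{cov}=S_{det}+S_{CS}[B_{ch}]$, is the determinant with a
conserved vector current. Its $\epsilon$-tensor part vanishes as $m\to\infty$
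(see Ref.~\cite{hill1} and Section V).

Eq.(\ref{split}) holds for all $m$ and all geometries. For heavy fermions it
says that Hill's structure constants $\bar c_{nmk}$ generalize, up to
normalization, to $\oint f_n'f_mf_k\,du$.

We work throughout at the lowest order in the gauge coupling at fixed $m/M_n$.
This means the CS vertex plus one fermion loop. Corrections to the propagators
enter the decay amplitudes only at higher order. The heavy limit is taken after
this expansion, so physically it describes $M_a\ll m\ll4\pi v/\sqrt N$, up to
logarithms.

\section{Radiative Decays for Any Fermion Mass}

\subsection{KK-Mode $\to$ KK-Mode $+\;\gamma$}

Put $B=eB^0+\beta$, with $\beta=\sum_{n\geq1}f_nB^n$ continued along the chord.
The part of $S_\circ$ linear in $\beta$ vanishes, since $\oint\beta'du=0$. The
quadratic part is
\beq
\label{quad}
2ce\oint du\int\left(\beta'\wedge B^0\wedge d\beta+\beta'\wedge\beta\wedge dB^0\right)
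=3ce\oint du\int\beta'\wedge\beta\wedge dB^0 ,
\eeq
after integrating by parts in $x$ and around the contour. The coupling of modes
$a$ and $b$ is thus the signed area enclosed by the plane curve
$(f_b(u),f_a(u))$ and its chord.

The chord contributes $-2A_aV_b$ to this area, so
\beq
\label{area}
\oint f_a'f_b\,du=\int_0^1f_a'\,(f_b-V_b)\,du=\frac{M_aM_b}{v^2}K_{ab},
\eeq
where
\beq
\label{Kdef}
K_{ab}=\langle g_a,\K g_b\rangle,\qquad
(\K g)(u)=\frac12\int_0^1{\rm sgn}(u-u')\,g(u')\,du' .
\eeq
Here we used $\K f_b'=f_b-V_b$. The matrix $K$ is real and antisymmetric.

Now add $S_{cov}$. The photon has only a vector coupling, so by Furry's theorem
exactly one of the massive legs is axial. In Appendix A we show that each such
triangle reduces on shell to the tensor structure of eq.(\ref{quad}). Write
$[p_1,p_2,p_3,p_4]=\epsilon_{\mu\nu\rho\sigma}p_1^\mu p_2^\nu p_3^\rho p_4^\sigma$,
and let $q$ be the photon momentum. Up to an overall phase, the full amplitude is
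\beq
\label{T}
T(B^a\to B^b\gamma)=\frac{Ne}{4\pi^2}\frac{M_aM_b}{v^2}\,\widehat K_{ab}\,
[\epsilon_a,\epsilon_b^*,\epsilon_\gamma^*,q],
\eeq
\beq
\label{Khat}
\widehat K_{ab}=K_{ab}+\xi_a\eta_b\,\Phi(M_b^2,M_a^2)
-\eta_a\xi_b\,\Phi(M_a^2,M_b^2).
\eeq
The fermion mass enters only through
\beq
\label{Phi}
\Phi(s,t)=\int_0^1d\lambda\,\frac{\lambda s}{Q}\,h(Q),\qquad
h(Q)=\int_0^1\frac{dz\;z(1-z)Q}{z(1-z)Q-m^2+i0},
\eeq
with $Q=\lambda s+(1-\lambda)t$. Its limits are
\beq
\label{limits}
\Phi\simeq-\frac{s}{12m^2}\quad(m\to\infty),\qquad
\Phi=\frac{s}{s-t}-\frac{st\ln(s/t)}{(s-t)^2}\quad(m=0).
\eeq

The tensor in eq.(\ref{T}) is nonzero only when exactly one massive state is
longitudinal. Its modulus is $\Delta/2M_a$ if that state is $B^a$, and
$\Delta/2M_b$ if it is $B^b$, where $\Delta=M_a^2-M_b^2$. Each case occurs for
two photon polarizations. Averaging over the initial spin and including the
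phase space factor $\Delta/16\pi M_a^3$, we obtain
\beq
\label{width}
\Gamma(B^a\to B^b\gamma)=\Gamma^0_a\,\varphi(x)\,|\widehat K_{ab}|^2 .
\eeq
The kinematic factor agrees with eq.(61) of Ref.~\cite{son}.

\subsection{Flat Space: Heavy and Light Fermions}

In flat space $v=1/eR$, $M_n=n\pi/R$ and $f_n=\sqrt2\,e(-1)^n\cos n\pi u$. Only
transitions between an even level $E$ and an odd level $O$ occur. We find
$\xi_O=2\sqrt2/\pi O$, $\eta_E=\sqrt2/\pi E$, and
\beq
\label{flat}
\widehat K_{EO}=\frac{4}{\pi^2EO}\left[\frac{E^2}{E^2-O^2}
-\Phi(M_E^2,M_O^2)\right].
\eeq
Setting $\Phi=0$ reproduces the amplitudes of Ref.~\cite{hill1}. The limiting
widths are
\beq
\label{flatwidth}
\Gamma=\frac{2N^2\alpha^3}{3\pi^2}M_a\times
\begin{cases}
(1-x^2)/x, & m\to\infty,\ a\ {\rm even},\\
x(1-x^2), & m\to\infty,\ a\ {\rm odd},\\
x(1+x)\ln^2x/(1-x), & m=0,\ {\rm either\ parity}.
\end{cases}
\eeq
(The first two lines differ from the widths printed in the January 2006 version
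of Ref.~\cite{hill1}, although the amplitudes agree.)

The first line shows the $M_a^2/M_b^2$ enhancement emphasized by Hill. For light
fermions the triangle cancels it, leaving a suppression by $x\ln^2x$. The
difference between even and odd parents disappears as well. This is the relevant
regime if the fermions are delocalized in order to keep $m\ll1/R$.

\subsection{KK-Mode $\to$ Two Zero Modes}

The bulk does not contribute to this vertex, because $S_\circ$ has no term
linear in $\beta$. For one real photon, and one virtual photon of momentum $k$,
Appendix A gives
\beq
T(B^a\to\gamma^*\gamma)=\frac{Ne^2A_a}{2\pi^2}\,\Phi(k^2,M_a^2)\,
[\epsilon_a,\epsilon^*_{\gamma^*},\epsilon_\gamma^*,q].
\eeq
This vanishes at $k^2=0$ for every $m$, as the Landau-Yang theorem requires. Off
shell it is nonzero at finite $m$, and the geometry enters only through $A_a$
and $M_a$.

\section{Universal Properties of the Chern-Simons Vertex}

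\subsection{Sum Rules}

The operator $\K$ makes no reference to the geometry, and the $g_n$ are a
complete orthonormal set. Hence {\em the pairs $(K,\xi)$ of any two geometries
are related by an orthogonal transformation}. Both are representations of the
pair $(\K,1)$.

Now $\K g$ is the antiderivative of $g$ whose two end values sum to zero. So $\K$
is the inverse of $d/du$ with antiperiodic boundary conditions. Its
eigenfunctions are $e^{i\pi(2j+1)u}$, and in every geometry
\beq
\label{spec}
{\rm spectrum}(K)=\left\{\frac{1}{i\pi(2j+1)}:\ j\in\mathbb Z\right\}\cup\{0\},
\eeq
where $0$ is only an accumulation point. One also verifies by substitution that
\beq
\label{resolvent}
(1-z\K)^{-1}1=\frac{e^{z(u-1/2)}}{\cosh(z/2)} .
\eeq
These facts about $\K$ are classical. They underlie L\'evy's formula for the area
of a random path \cite{levy}. Hyperbolic profiles like eq.(\ref{resolvent}) also
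occur in holographic models in a magnetic field \cite{bergman}.

Applied to the KK couplings, they give two generating functions,
\beq
\label{gen}
\det(1-z^2K^2)=\cosh^2\frac z2,\qquad
\xi^T(1-zK)^{-1}\xi=\frac2z\tanh\frac z2 .
\eeq
Each power of $z^2$ is a sum rule. The first few are
\beq
\label{few}
\sum_{a>b}K_{ab}^2=\frac18,\qquad \tr K^4=\frac1{48},\qquad
\sum_a\Big(\sum_bK_{ab}\xi_b\Big)^2=\frac1{12}.
\eeq
In the heavy limit $\widehat K_{ab}\to K_{ab}$, and the first of these becomes
eq.(\ref{main1}), with the limit taken term by term. At finite $m$ the same sum
rules apply to the amplitudes after the two known terms in eq.(\ref{Khat}) are
subtracted.

We can check this in flat space. Parseval's identity for $\cos O\pi u$ gives
$\sum_EE^2/(E^2-O^2)^2=\pi^2/16$. Eq.(\ref{flat}) then yields
$\sum K_{EO}^2=\pi^{-2}\sum_OO^{-2}=1/8$. The single transition $2\to1$ supplies
$64/9\pi^4$, or $58\%$ of the total.

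Warping can therefore move transition strength from one channel to another, but
it cannot change the total. In particular, no choice of geometry switches these
decays off for heavy fermions.

\subsection{Upper Limits on the Widths}

Eq.(\ref{spec}) implies $\|\K\|=1/\pi$, so that
\beq
\sum_bK_{ab}^2\leq\frac1{\pi^2}
\eeq
for each $a$. For a single term this is Dido's isoperimetric inequality for the
area in eq.(\ref{area}).

The width involves only modes lighter than $B^a$. The zeros of $f_a$ constrain
those modes, and this leads to a stronger result. Let $C_*$ be the supremum of
$\Gamma_a/\Gamma_a^0$ in the heavy limit, over all geometries and all levels $a$.
We prove in Appendix B that
\beq
\label{Cstar}
\frac3{32}\leq C_*\leq\frac1{16}+\frac1{3\pi^2}.
\eeq
The two ends differ by $2.7\%$. The lower one is approached at $a=2$, with large
kinetic terms on two branes at $u=1/8$ and $u=7/8$. For comparison, flat space
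has $\Gamma_2/\Gamma_2^0=0.038$.

At finite $m$ we prove, again for every geometry and every $a$,
\beq
\label{allm}
\Gamma_a\leq\left(\sqrt{C_*}+H\right)^2\Gamma_a^0,\qquad
H=\frac1{M_a^2}\int_0^{M_a^2}|h(Q)|\,dQ .
\eeq
Below the pair threshold, $H\leq M_a^2/[3(4m^2-M_a^2)]$, which controls the
approach to the heavy limit. For all $m$ we have $H\leq2+\pi/2$. Thus
$\Gamma_a<16\,\Gamma_a^0$ whatever the fermion mass. We do not claim that this
last constant is close to optimal.

\subsection{Recovering the Geometry}

Set $z=2\pi ik$ in eq.(\ref{resolvent}), with $k$ an integer. The right side
becomes $e^{2\pi iku}$. Projecting on $g_n$ and on $\nu$, we obtain
\bea
\label{inverse}
\int_0^1g_n(u)\,e^{2\pi iku}du&=&\left[(1-2\pi ikK)^{-1}\xi\right]_n,\nonumber\\
\int_0^1\nu(u)\,e^{2\pi iku}du&=&\eta^T(1-2\pi ikK)^{-1}\xi .
\eea
The inverse exists by eq.(\ref{spec}). The right sides contain only masses, brane
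couplings and photon couplings, with their signs.

The second line gives all Fourier coefficients of $\nu$, and so determines $W$.
This is all of the geometry that the gauge field can see, once $e$ and $v$ are
known. The first line gives the wave-functions, $f_n=V_n+(M_n/v)\K g_n$, and so
predicts every vertex with three massive modes. Reconstruction from spectral data
is a classical nonlinear problem \cite{krein}, and has been applied to KK masses
in Ref.~\cite{shape}. The CS couplings reduce it to a matrix inversion.

\section{The Non-Abelian Case}

Take the gauge group $SU(N_g)$, with $N$ copies of the fundamental representation
on each brane and $\tr T^AT^B=\delta^{AB}/2$. The mode expansion is unchanged. We
define $S_\circ$ and $S_{cov}$ with the same chord, using the Yang-Mills CS form.

The anomalies of $S_{det}+S_{CS}$ cancel for any path with the given ends.
Moreover, $u$-independent gauge transformations map chords to chords. Hence
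$S_{cov}$ is invariant under vector gauge transformations. It is also parity
invariant, so its $\epsilon$-tensor terms are odd in $A$.

The $\epsilon$-tensor terms that survive as $m\to\infty$ are local four-forms. The
only invariant candidates are $\tr(D_VA\wedge F_V)$ and
$\tr(D_VA\wedge A\wedge A)$. Both are total derivatives. The anomalous action for
heavy fermions is therefore exactly $S_\circ$, in accord with the boundary term
used in Ref.~\cite{hill2}.

Let $G$ and $D$ be the field strength and covariant derivative of the zero mode
$eB^0$. Along $B=eB^0+t\beta$ the $D=5$ field strength is
\beq
{\cal F}=G+tD\beta-it^2\beta^2+t\,du\wedge\beta' .
\eeq
On a closed contour, $\delta S_\circ=3c\int\tr(\delta B\,{\cal F}^2)$ with no
surface term. Integrating from $t=0$ to $1$ gives
\beq
\label{nonab}
S_\circ=c\oint du\int\tr\left[(\beta'\beta-\beta\beta')
\left(\frac32G+D\beta-\frac{3i}4\beta^2\right)\right].
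\eeq

The first term is eq.(\ref{quad}) multiplied by
$\frac12\tr(\{T^A,T^B\}T^C)=d^{ABC}/4$. The $VVA$ triangles carry the same factor.
Thus Sections III A and IV apply to the $d$-symbol part of $B^a\to B^b+{\rm gluon}$,
with $\Gamma_a^0$ multiplied by $(N_g^2-4)/16N_g$. There are also one-loop
amplitudes proportional to $f^{ABC}$, which we do not compute. They do not
interfere with the $d$-symbol part in the color-summed rate.

Eq.(\ref{nonab}) has no term linear in $\beta$, to any order in the zero mode.
Neither has the Yang-Mills action, by orthogonality. Consider a tree graph with
one external KK-mode $B^n$, any number of external zero modes, and one anomalous
vertex. Its KK lines form a tree, which must have at least two ends. These can
only be the external leg and the anomalous vertex. That vertex then has a single
KK leg, so it comes from $S_{cov}$.

The $\epsilon$-tensor amplitude is therefore that of a $D=4$ adjoint vector boson
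with axial coupling $A_n$ to the fermions, and it vanishes as $m\to\infty$. This
answers the question of associated production raised in Ref.~\cite{hill1}. The
bulk CS interaction gives no additional contribution to $gg\to gB^n$, or to any
process with more gluons, in any geometry.

\subsection{Application: Holographic QCD}

The same operator governs the Yang-Mills--CS models of QCD studied by Son and
Yamamoto \cite{son}. These have an arbitrary reflection symmetric metric, with
chiral symmetry broken by boundary conditions. In our notation $v=f_\pi/2$, and
the wave-functions vanish at both ends. We assume a discrete spectrum. Their
eq.(46) defines the coupling of a photon to a vector meson $V_i$ and an axial
vector meson $A_j$:
\beq
g_{\gamma V_iA_j}=\frac{N_c}{4\pi^2}\int_0^1f_{V_i}'f_{A_j}\,du
=\frac{N_c\,m_{V_i}m_{A_j}}{\pi^2f_\pi^2}\,K_{V_iA_j}.
\eeq

The $g_n$ now span the functions of zero mean. The missing constant function is
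the pion. Projected onto zero-mean functions, $\K$ is the inverse of $d/du$ with
periodic boundary conditions. Its eigenvalues are $1/(2\pi ik)$ with $k\neq0$. Its
norm is $1/2\pi$, and its squared matrix elements sum to $1/12$. By parity only
the $VA$ and $AV$ entries are nonzero. We conclude that
\beq
\label{qcd}
\sum_{i,j}\frac{g_{\gamma V_iA_j}^2}{m_{V_i}^2m_{A_j}^2}
=\frac{N_c^2}{24\pi^4f_\pi^4},\qquad
|g_{\gamma V_iA_j}|\leq\frac{N_c\,m_{V_i}m_{A_j}}{2\pi^3f_\pi^2}.
\eeq
The pion row of $\K$, with $\|\K1\|^2=1/12$, gives the known sum rule contained in
eqs.(32) and (37) of Ref.~\cite{colangelo}.

The ``cosh'' model, solved in Appendix A of Ref.~\cite{son}, provides an
independent check. It has $m_n^2=n(n+1)\Lambda^2$ and
$f_\pi^2=N_c\Lambda^2/12\pi^2$. Only adjacent levels $n$ and $n+1$ couple, with
\beq
g^2=\frac{36\,n(n+1)^2(n+2)}{(2n+1)(2n+3)} .
\eeq
The sum in eq.(\ref{qcd}) is then
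$36\Lambda^{-4}\sum_{n\geq1}[(2n+1)(2n+3)]^{-1}=6/\Lambda^4$, which equals the
right side.

With $m_\rho=775$ MeV, $m_{f_1}=1282$ MeV and $f_\pi=93$ MeV, the bound is
$|g_{\gamma\rho f_1}|\leq5.6$. Saturating the linear sum rules with the lowest
resonances gives instead $9.2$ \cite{son}. No metric in this class that
reproduces the three inputs can reach that value.

\section{Conclusions}

We have obtained the radiative decays of KK gauge bosons for an arbitrary interval
and arbitrary fermion mass. The argument has three steps. Bardeen's counterterm
closes the bulk path into a contour, and leaves a standard $D=4$ fermion loop. The
photon coupling from the contour is an area. In the basis of normalized
derivatives of the wave-functions, these areas are the matrix elements of a fixed
operator. The sum rules, the width bounds and the inversion formula all follow
from this operator.

The results hold at leading order in the gauge coupling, for the two-derivative
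bulk action and the CS term. We have bracketed the optimal constant $C_*$, but
have not determined it. It would be interesting to know whether $C_*=3/32$, and
to find the best constant for massless fermions. Bulk Higgs fields change
eq.(\ref{modes}), so that the $g_n$ are no longer orthonormal. That case needs a
separate analysis.

\appendix

\section{The Triangle Diagram with One Real Photon}

Consider the $VVA$ triangle with both vector currents conserved. The photon has
momentum $q$, with $q^2=0$. The other vector leg has momentum $k$, and the axial
leg has momentum $P=k+q$. Each polarization is orthogonal to its own momentum.
For unit couplings, Rosenberg's result \cite{rosenberg}, in the form given by
Adler \cite{adler}, is, up to an overall phase,
\bea
\label{ros}
\pi^2T&=&-J_1\left\{(k\cdot q)[k,\epsilon_V,\epsilon_\gamma,\epsilon_A]
+(k\cdot\epsilon_\gamma)[k,q,\epsilon_V,\epsilon_A]\right\}\nonumber\\
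&&+J_1\left\{(k\cdot q)[q,\epsilon_V,\epsilon_\gamma,\epsilon_A]
+(q\cdot\epsilon_V)[k,q,\epsilon_\gamma,\epsilon_A]\right\}
+k^2J_2[q,\epsilon_V,\epsilon_\gamma,\epsilon_A].
\eea
With Feynman parameters $z_1+z_2+z_3=1$,
\beq
(J_1,J_2)=\int dz_1dz_2\,
\frac{\big(z_1z_2,\ z_2(1-z_2)\big)}{z_2z_3k^2+z_1z_2P^2-m^2+i0}.
\eeq

Choose $\epsilon_\gamma$ orthogonal to the plane of $k$ and $q$, and let
$X=[q,\epsilon_V,\epsilon_\gamma,\epsilon_A]$. All terms vanish unless exactly one
of $\epsilon_V$ and $\epsilon_A$ lies in that plane. There are two cases.

(1) If $\epsilon_A$ lies in the plane, then $\epsilon_A\propto k-rq$ with
$r=1+k^2/(k\cdot q)$. Hence $[k,\epsilon_V,\epsilon_\gamma,\epsilon_A]=rX$. The
first brace is $(k^2+k\cdot q)X$, and the second is $(k\cdot q)X$.

(2) If $\epsilon_V$ lies in the plane, then $\epsilon_V\propto k-rq$ with
$r=k^2/(k\cdot q)$. The first brace is $k^2X$, and the two terms of the second
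cancel.

In both cases
\beq
T=\frac{k^2(J_2-J_1)}{\pi^2}X=\frac{\Phi(k^2,P^2)}{2\pi^2}X .
\eeq
For the last step, note that the numerator of $J_2-J_1$ is $z_2z_3$. Put $z_2=z$
and $z_3=\lambda(1-z)$, and symmetrize the Jacobian $1-z$ under $z\to1-z$. This
gives eq.(\ref{Phi}).

Either $B^a$ or $B^b$ can be the axial leg, and $X$ changes sign when they are
exchanged. The total coefficient of
$(Ne/4\pi^2)[\epsilon_a,\epsilon_b^*,\epsilon_\gamma^*,q]$ is therefore
\beq
\label{sigma}
\int_0^1f_a'f_b\,du-2A_aV_b
+2\sigma\left[A_aV_b\,\Phi(M_b^2,M_a^2)-V_aA_b\,\Phi(M_a^2,M_b^2)\right].
\eeq
Here $\sigma=\pm1$ is the sign of the triangle relative to the CS term.

We can fix $\sigma$ without reference to conventions. At $m=0$ the two chiralities
do not mix, so $S_{det}$ contains no product of couplings from opposite branes.
Such products must then cancel between the chord term, $-2A_aV_b$, and the
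triangle. Let $U=f_a(1)f_b(0)-f_a(0)f_b(1)$. The mixed parts of $2A_aV_b$ and
$2V_aA_b$ are $U/2$ and $-U/2$. At $m=0$ we also have $\Phi(s,t)+\Phi(t,s)=1$. The
mixed terms thus sum to $(\sigma-1)U/2$, and $\sigma=1$. Their exact cancellation
also checks the normalization of eq.(\ref{ros}). Multiplying eq.(\ref{sigma}) by
$v^2/M_aM_b$ gives eq.(\ref{Khat}).

\section{Bounds on the Radiative Width}

\subsection{Heavy Fermions: Upper Bound}

Fix $a\geq2$, and put $x_b=M_b^2/M_a^2$ and $Y=vf_a/M_a$. Then $\|Y'\|=1$. Define
\beq
\widehat Y=\K g_a=Y-\tfrac12[Y(0)+Y(1)],\qquad
J=\frac{\Gamma_a}{\Gamma_a^0}=\sum_{1\leq b<a}\varphi(x_b)\,
\langle g_b,\widehat Y\rangle^2 .
\eeq
The $a$ zeros of $Y$ divide $[0,1]$ into $a-1$ inner intervals and two outer ones.
Let $\Pi$ be the orthogonal projector on functions that are constant on each inner
interval and zero on the outer ones. Let $\Pi_\perp=1-\Pi$. Any function in the
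range of $\Pi_\perp$ has zero mean on each inner interval. It is therefore the
derivative of a function $\chi$ that vanishes at all zeros of $Y$.

On each of the $a+1$ intervals $Y$ has a fixed sign. So it is the ground state
there, with Dirichlet conditions at the zeros. The variational principle then
gives $M_a^2\int\chi^2dW\leq v^2\|\chi'\|^2$. Combining this with
eq.(\ref{modes}) and Bessel's inequality,
\beq
\label{bessel}
\sum_{b\geq1}\frac{\langle g_b,\chi'\rangle^2}{x_b}
=\frac{M_a^2}{v^2}\sum_{b\geq1}\left(\int f_b\chi\,dW\right)^2\leq\|\chi'\|^2 .
\eeq

For $0\leq x\leq1$ we have $\varphi(x)\leq(1-x)^2\leq1/(1+2x)$. The Cauchy-Schwarz
inequality gives $(p+r)^2/(1+2x)\leq p^2+r^2/2x$ for real $p$ and $r$. Choose
$\chi'=\Pi_\perp\widehat Y$, and take
$p=\langle g_b,\widehat Y-\frac23\chi'\rangle$ and
$r=\frac23\langle g_b,\chi'\rangle$. Summing over $b$ and using
eq.(\ref{bessel}),
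\beq
\label{Jbound}
J\leq\|\widehat Y-\tfrac23\chi'\|^2+\tfrac29\|\chi'\|^2
=\|\Pi\widehat Y\|^2+\tfrac13\|\Pi_\perp\widehat Y\|^2
=\tfrac23\|\Pi\widehat Y\|^2+\tfrac13\|\widehat Y\|^2 .
\eeq
We know that $\|\widehat Y\|\leq1/\pi$. It remains to bound $\|\Pi\widehat Y\|$.

Let the inner intervals have lengths $\ell_j$ and midpoints $u_j$. Let ${\cal E}_j$
be the integral of $Y'^2$ over the $j$th one. Put $\ell=\sum\ell_j$ and
${\cal E}=\sum{\cal E}_j$. Since $Y$ vanishes at both ends of an inner interval,
\beq
\left(\int_jY\,du\right)^2=\left(\int_j(u-u_j)Y'du\right)^2
\leq\frac{\ell_j^3{\cal E}_j}{12}.
\eeq
Hence $\|\Pi Y\|^2\leq\sum_j\ell_j^2{\cal E}_j/12\leq\ell^2{\cal E}/12$.
Integrating $Y'$ over the two outer intervals gives
$|Y(0)+Y(1)|\leq\sqrt{(1-\ell)(1-{\cal E})}$. Therefore
\beq
\|\Pi\widehat Y\|^2\leq
\left(\sqrt{\frac{\ell^2{\cal E}}{12}}
+\sqrt{\frac{\ell(1-\ell)(1-{\cal E})}{4}}\right)^2
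\leq\frac{\ell^2}{12}+\frac{\ell(1-\ell)}4\leq\frac3{32}.
\eeq
The last maximum is at $\ell=3/4$. Substituting in eq.(\ref{Jbound}) gives
$J\leq1/16+1/(3\pi^2)$.

\subsection{Heavy Fermions: Geometries Approaching $3/32$}

Let $r(u)=3/8-|u-1/2|$, and take a small $\delta>0$. Define $Y_\delta$ to be
symmetric about $u=1/2$, to vanish where $r=0$, and to satisfy
\beq
Y_\delta''=-2\min(1,r/\delta)\quad(r>0),\qquad Y_\delta''=-2\delta r\quad(r<0).
\eeq
Then $-Y_\delta''/Y_\delta$ is bounded and positive almost everywhere. Take this
as the density of $M^2W/v^2$, for some mass $M$. Add the positive point masses
$-Y_\delta'(0)/Y_\delta(0)$ at $u=0$ and $Y_\delta'(1)/Y_\delta(1)$ at $u=1$. This
defines an allowed geometry, in which $Y_\delta$ solves eq.(\ref{modes}) with mass
$M$. It has two zeros, so it is proportional to the mode $a=2$.

Now add to $W$ a point mass $w$ at each of the two zeros. This changes neither
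$M_2$ nor $g_2$. An antisymmetric trial function equal to $\pm1$ at the zeros
shows that $x_1=O(1/w)$. Eq.(\ref{bessel}), with $\chi'=\Pi_\perp g_1$, gives
$\|\Pi_\perp g_1\|^2\leq x_1$. Since $\Pi$ has rank one, it follows that
$J\to\|\Pi\widehat Y\|^2$ as $w\to\infty$, where $Y=Y_\delta/\|Y_\delta'\|$.

Finally let $\delta\to0$. Then $Y_\delta$ and its derivative converge uniformly.
The limit is $9/64-(u-1/2)^2$ for $r>0$, and $3r/4$ for $r<0$. It has
$\|Y_0'\|^2=9/32$, end values $-3/32$, and mean $3/32$ on the inner interval. Thus
\beq
\|\Pi\widehat Y\|^2\to\frac{(3/4)(3/16)^2}{9/32}=\frac3{32}.
\eeq
This completes the proof of eq.(\ref{Cstar}).

\subsection{Finite Fermion Mass}

Let $s=M_a^2$, $t=M_b^2$ and $\Delta=s-t$. Changing variables in eq.(\ref{Phi}),
\beq
\Phi(s,t)=\frac{s}{\Delta^2}\int_t^s\frac{Q-t}{Q}\,h\,dQ,\qquad
\Phi(t,s)=\frac{t}{\Delta^2}\int_t^s\frac{s-Q}{Q}\,h\,dQ .
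\eeq
In this range $(Q-t)/Q\leq\Delta/s$ and $t(s-Q)/Q\leq\Delta$. So $(1-x)|\Phi|\leq H$
for both orderings of the arguments. Also $\sqrt{\varphi(x)}\leq1-x$. The triangle
inequality, applied to eq.(\ref{Khat}) together with eq.(\ref{norms}), now gives
\beq
\Big(\sum_{b<a}\varphi(x_b)|\widehat K_{ab}|^2\Big)^{1/2}
\leq\sqrt{C_*}+H\left(\tfrac12|\xi_a|+|\eta_a|\right)\leq\sqrt{C_*}+H .
\eeq
This is eq.(\ref{allm}).

Below threshold, $|h|\leq(Q/6)/(m^2-Q/4)$, which gives $H\leq s/[3(4m^2-s)]$. For
the uniform bound, put $\tau=Q/4m^2$. The $z$ integral is elementary:
\beq
h=1-\frac{2\theta}{\sin2\theta}\quad(\tau=\sin^2\theta),\qquad
h=1+\frac{2\theta-i\pi}{\sinh2\theta}\quad(\tau=\cosh^2\theta).
\eeq
For $\tau<1$ the function $|h|$ increases, and $\int_0^1|h|\,d\tau=\pi^2/4-1$. So
$H\leq\pi^2/4-1$ when $s\leq4m^2$. For $s=4m^2\cosh^2\theta$,
\beq
H\leq\frac{\pi^2/4-1+\sinh^2\theta+\theta^2+\pi\theta}{\cosh^2\theta}
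\leq2+\frac\pi2 ,
\eeq
where we used $\theta\leq\sinh\theta\leq\frac12\cosh^2\theta$. At $m=0$ one has
simply $H=1$.

\end{document}
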